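# Topological ∗-modules: supports, mildness, and ultra-commutativity for compact Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lenz and Schröter characterized simplicial ∗-modules by a mildness condition. They showed that commutative monoids in them model $G$-globally coherently commutative monoids for finite groups, and asked whether both results hold for topological ∗-modules. We answer both questions. Every point of an $\mathcal L$-space has a smallest support in Hilbert space, the operadic product always injects into the cartesian product, and the ∗-modules are the $\mathcal L$-spaces that are mild uniformly on compact sets. For every compact Lie group $G$, commutative monoids in $G$-∗-modules are Quillen equivalent to ultra-commutative $G$-monoids. The same comparison holds for algebras over any operad in $G$-spaces.

## 1. Introduction

Spaces are compactly generated and weak Hausdorff, and compact spaces are Hausdorff. Let $U=\mathbb R^\infty$, with basis $e_1,e_2,\dots$ and Hilbert completion $\mathbb H$. Write $\mathbf L(V,W)$ for the space of linear isometric embeddings. The spaces $\mathcal L(n)=\mathbf L(U^n,U)$ form the linear isometries operad, and $\mathcal L=\mathcal L(1)$ is a topological monoid. We extend its elements to isometries of $\mathbb H$.

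The box product of $\mathcal L$-spaces comes with a natural map
$$\Phi\colon X_1\boxtimes\dots\boxtimes X_n=\mathcal L(n)\times_{\mathcal L^n}\prod X_i\longrightarrow\prod X_i,\qquad [f;x]\mapsto(f_1x_1,\dots,f_nx_n).$$
Put $X^\mu=X\boxtimes *$, and let $\lambda\colon X^\mu\to X$ be the corresponding case of $\Phi$. Then $X$ is a *∗-module* if $\lambda$ is a homeomorphism [BCS].

### Previous results

* Blumberg, Cohen and Schlichtkrull [BCS], following [EKMM], developed the non-equivariant theory. Lind [Li] compared it with diagram spaces.
* Schwede [S2] and Böhme [Bö] showed that $\mathcal L$-spaces and ∗-modules model global spaces. Böhme also treated associative monoids. Both leave the commutative case open ([S2, Remark 1.23], [Bö, §1]).
* For orthogonal spaces, Schwede [S1] constructed the global model structure on commutative monoids, called *ultra-commutative monoids*. Barrero [Ba] extended it to all operads, and constructed a $G$-global model structure on orthogonal $G$-spaces for compact Lie groups $G$. Brink and Lenz [BL] proved a universal property of the latter homotopy theories.
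* Lenz and Schröter [LS], building on [Le], replaced $\mathcal L$ by a simplicial monoid of injections. They proved that simplicial ∗-modules are the mild objects, and that their box product is a subobject of the product. They also proved that commutative monoids model $G$-globally coherently commutative monoids. In their setting both $G$ and the groups used to test equivalences are finite.

The introduction of [LS] poses two problems about topological ∗-modules: to characterize them by a mildness condition, and to decide whether they model globally and $G$-globally coherently commutative monoids. I know of no earlier solution to either.

### New results

A point $x$ of an $\mathcal L$-space is *supported on* a closed subspace $H\subset\mathbb H$ if $fx=gx$ whenever $f,g\in\mathcal L$ agree on $H$. A tuple $(x_1,\dots,x_n)$ is *separated* if there is an orthogonal decomposition $U=A_1\oplus\dots\oplus A_n\oplus C$, with $\dim C=\infty$, such that each $x_i$ is supported on $\overline{A_i}$.

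**Theorem A.** *Let $X,X_1,\dots,X_n$ be arbitrary $\mathcal L$-spaces.*

1. *Every $x\in X$ is supported on a smallest closed subspace $\operatorname{supp}x\subset\mathbb H$. Moreover $\operatorname{supp}(fx)=f(\operatorname{supp}x)$ for $f\in\mathcal L$.*
2. *$X$ is a ∗-module if and only if the functions*
$$c_N(x)=\dim\bigl(\mathbb R^N\cap(\operatorname{supp}x)^\perp\bigr)$$
*tend to infinity uniformly on compact subsets of $X$. Pointwise convergence does not suffice.*
3. *The map $\Phi$ is injective. The closure of its image is the set of tuples with pairwise orthogonal supports. If the $X_i$ are ∗-modules, the image is the $\mathcal L$-subset generated by the separated tuples.*

By contrast, smallest supports need not exist for mild actions of the injection monoid [LS, §1].

Now let $G$ be a compact Lie group. A compact Lie subgroup $K\subset\mathcal L$ is *universal* if it makes $U$ a complete $K$-universe. Fix any set $\mathcal F$ of continuous homomorphisms $\varphi\colon K\to G$ from universal subgroups. Write $(-)^\varphi$ for the fixed points of the graph of $\varphi$.

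A map of $(\mathcal L\times G)$-spaces is an *$\mathcal F$-equivalence* if it is a weak equivalence on $\varphi$-fixed points for all $\varphi\in\mathcal F$. For orthogonal $G$-spaces $Y$ we use instead the mapping telescopes $\operatorname{tel}_nY(V_n)^\varphi$, where $V_1\subset V_2\subset\cdots$ are finite-dimensional $K$-subrepresentations exhausting $U$. When $\mathcal F$ consists of all homomorphisms, these are the *$G$-global equivalences* ([S1, Proposition 1.1.7], [Ba, §3]).

**Theorem B.** *Let $G$ be a compact Lie group, $\mathcal F$ as above, and $\mathcal O$ any operad in $G$-spaces.*

1. *The $\mathcal O$-algebras in $G$-∗-modules have a cofibrantly generated, right proper model structure whose weak equivalences are the $\mathcal F$-equivalences. Its fibrations are created in $G$-∗-modules. For $G$-∗-modules themselves, and for commutative monoids, it is proper.*
2. *The $\mathcal O$-algebras in orthogonal $G$-spaces have a positive model structure whose weak equivalences are the $\mathcal F$-equivalences.*
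3. *The functor $Y\mapsto Y(\mathbb R^\infty)=\operatorname{colim}_nY(\mathbb R^n)$ is a left Quillen equivalence from (2) to (1).*

*For $G=1$ and global equivalences, (2) is the model structure of Schwede and Barrero. In this case Böhme's global model structure also lifts to $\mathcal O$-algebras, and the lift is Quillen equivalent to (1).*

**Corollary C.** *For every compact Lie group $G$, the following categories have equivalent ∞-categorical localizations at the $G$-global equivalences:*

* *ultra-commutative monoids with $G$-action;*
* *commutative monoids in $G$-∗-modules;*
* *algebras over the linear isometries operad with $G$-action.*

*If $\mathcal F$ consists of the injective homomorphisms, their localizations at the $\mathcal F$-equivalences model genuine $G$-$E_\infty$-spaces.*

### Sources of the methods

Supports are constructed from the compact semigroup of contractions of $\mathbb H$. This semigroup and its idempotents are familiar from Olshanski's work and from Roelcke compactifications [Us, BT]. Theorem B uses tensor algebras as functorial complete universes, in the spirit of the symmetric algebras in [S1]. It also uses a bar construction over subspaces, similar to that in [Li], and the localization argument of Bousfield and Friedlander [BF].

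## 2. Conventions and quoted facts

Inner product spaces are real and of at most countable dimension, with the colimit topology of their finite-dimensional subspaces. A map from a compact space to $\mathbf L(V,W)$ is continuous if and only if its evaluation at each vector is continuous. Each such evaluation then lands in a finite-dimensional subspace. Consequently, if we confine the image of each vector of an orthonormal basis to a prescribed finite-dimensional subspace, we obtain a compact subset of $\mathbf L(V,W)$. In particular,
$$\Lambda=\{f\in\mathcal L: fe_n\in\mathbb R^{2n}\text{ for all }n\}$$
is compact.

We use the following standard facts.

**(F1)** The box product is coherently associative and symmetric. In each variable it preserves colimits and products with spaces. The ∗-modules form a bicomplete closed symmetric monoidal category $\mathsf{Mod}$ with unit $*$. They are closed in $\mathcal L$-spaces under colimits and products with spaces. The functor $(-)^\mu$ is right adjoint to the inclusion, with counit $\lambda$. See [BCS, §4] and [Bö, §2].

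**(F2)** If $W$ is a complete $K$-universe, then $\mathbf L(W,W)^K$ is contractible [LMS, II.1.5].

**(F3)** Maps with the homotopy extension property (h-cofibrations) are closed embeddings. A compact subset of a transfinite composite of closed embeddings lies in some stage. Fixed points commute with such composites and with pushouts along closed embeddings. Geometric realization preserves finite products and degreewise closed embeddings. See [S1, Appendices A and B].

**(F4)** Let $\mathbb F$ be the free algebra functor of an operad in a bicomplete closed symmetric monoidal category. The category of algebras is bicomplete, with limits and filtered colimits formed on underlying objects. A cobase change $X\to X'$ of $\mathbb F(i)$ is, on underlying objects, a sequential composite of cobase changes of maps
$$\mathcal O_X(m)\boxtimes_{\Sigma_m}i^{\square m},\qquad m\ge1.$$
Here $i^{\square m}$ is the iterated pushout product and $\mathcal O_X(m)$ is a $\Sigma_m$-object. The filtration is natural. For commutative monoids, $\mathcal O_X(m)=X$ with trivial action. See [Ha, §7].

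*Monoidal functor* will mean continuous lax symmetric monoidal functor. An $\mathcal O$-algebra is an object $X$ with a continuous $G$-action and a $G$-map of topological operads $\mathcal O\to\operatorname{End}_X$. Hence monoidal functors and monoidal transformations lift to $\mathcal O$-algebras, for all $G$ and $\mathcal O$.

## 3. Supports

**Lemma 3.1.** *For $f\in\mathcal L$ there are $h_n\in\mathcal L$ with $h_nf\to\mathrm{id}$. Hence $f$ acts injectively on every $\mathcal L$-space.*

*Proof.* Let $h_n$ be the inverse of a bijective isometry that agrees with $f$ on $\mathbb R^n$. Then $h_nf\to\mathrm{id}$, so $x=\lim h_nfx$ for every point $x$. Limits of sequences are unique in our spaces. ∎

**Lemma 3.2.** *Let $a_1,\dots,a_r$ be isometric embeddings of $\mathbb H$ into a Hilbert space. There are $f_i\in\mathcal L$ with $f_i^*f_j=a_i^*a_j$ for all $i,j$. Every contraction $t$ of $\mathbb H$ equals $f^*g$ for some $f,g\in\Lambda$.*

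*Proof.* Apply Gram–Schmidt to $a_1e_1,\dots,a_re_1,a_1e_2,\dots$, omitting dependent vectors. This identifies their span with $U$ and turns $a_i$ into an element $f_i\in\mathcal L$ with $f_ie_n\in\mathbb R^{rn}$. For the last claim, use the embeddings $(1,0)$ and $(t,(1-t^*t)^{1/2})$ into $\mathbb H^2$. ∎

For isometries $a,b$ and vectors $v,w$ of equal norm, expanding $\|av-bw\|^2$ gives
$$b^*av=w\quad\Longrightarrow\quad av=bw.\tag{3.1}$$

Write $p_H$ for the orthogonal projection onto $H$. For a point $x$ of an $\mathcal L$-space, put
$$S_x=\{f^*g: f,g\in\mathcal L,\ fx=gx\}.$$

**Lemma 3.3.**

1. *If $f,g\in\mathcal L$ and $f^*g\in S_x$, then $fx=gx$.*
2. *$S_x$ is closed in the weak operator topology and closed under products.*
3. *$x$ is supported on $H$ if and only if $p_H\in S_x$.*

*Proof.* (1) Choose $h\in\mathcal L$ with image $fU+gU$. Write $f=hf_0$ and $g=hg_0$, so that $f_0U+g_0U=U$. Suppose $f^*g=f'^*g'$ with $f'x=g'x$. Comparing inner products shows that $f_0u+g_0v\mapsto f'u+g'v$ is a well-defined element $h'\in\mathcal L$. Then $h'f_0x=h'g_0x$. Lemma 3.1 gives $f_0x=g_0x$, so $fx=gx$.

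(2) By (1) and Lemma 3.2, $S_x$ is the image of the compact set $\{(f,g)\in\Lambda^2:fx=gx\}$ under the weakly continuous map $(f,g)\mapsto f^*g$. So it is closed.

Given $t,t'\in S_x$, consider the isometric embeddings into $\mathbb H^3$
$$a_1=(t^*,(1-tt^*)^{1/2},0),\qquad a_2=(1,0,0),\qquad a_3=(t',0,(1-t'^*t')^{1/2}).$$
They satisfy $a_1^*a_2=t$, $a_2^*a_3=t'$ and $a_1^*a_3=tt'$. Realize them by $f_i\in\mathcal L$ as in Lemma 3.2. By (1), $f_1x=f_2x=f_3x$. Hence $tt'\in S_x$.

(3) Write $p=p_H$. If $p=f^*g$, then $f$ and $g$ agree on $H$ by (3.1). So $p\in S_x$ whenever $x$ is supported on $H$.

Conversely, let $p\in S_x$ and let $f,g$ agree on $H$. The embeddings $a_1=(f,0)$, $a_2=(fp,1-p)$, $a_3=(g,0)$ satisfy $a_1^*a_2=p=a_2^*a_3$. As in (2), it follows that $f^*g=a_1^*a_3\in S_x$. Thus $fx=gx$. ∎

**Proof of Theorem A(1).** Every $x$ is supported on $\mathbb H$. Suppose $x$ is supported on $H$ and on $H'$. The powers of the positive contraction $p_Hp_{H'}p_H$ converge strongly to the projection onto its fixed space $H\cap H'$. By Lemma 3.3, $x$ is supported on $H\cap H'$.

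The projections in $S_x$ therefore form a decreasing net. This net converges strongly to the projection onto the intersection of their ranges, and the limit lies in $S_x$. So $\operatorname{supp}x$ exists.

Clearly $fx$ is supported on $f(\operatorname{supp}x)$. Thus $\operatorname{supp}(fx)=fH$ for some closed $H\subset\operatorname{supp}x$. Write $p_{fH}=a^*b$ with $afx=bfx$. Then $p_H=f^*p_{fH}f=(af)^*(bf)$ lies in $S_x$, so $H=\operatorname{supp}x$. ∎

Injective equivariant maps preserve supports. Also, a point $g\in\mathbf L(W,U)$ has support $\overline{gW}$: it is supported there, and every element of $S_g$ fixes $gW$ pointwise.

## 4. The box product and mildness

Fix an isometric isomorphism $\psi=(\psi_1,\dots,\psi_n)\colon U^n\to U$. For $x\in\prod X_i$ put $\sigma(x)=[\psi;x]$. Then $[f;x]=f\psi^{-1}\sigma(x)$.

**Proposition 4.1.** *The map $\Phi$ is injective. The closure of its image is the set $O$ of tuples with pairwise orthogonal supports.*

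*Proof.* First we show that
$$\sigma(x)\text{ is supported on }\textstyle\bigoplus_i\psi_i(\operatorname{supp}x_i).\tag{4.1}$$
Write $p_{\operatorname{supp}x_i}=a_i^*b_i$ with $a_ix_i=b_ix_i$. The elements $a'=\psi(\bigoplus a_i)\psi^{-1}$ and $b'=\psi(\bigoplus b_i)\psi^{-1}$ have the same effect on $\sigma(x)$. The operator $a'^*b'$ is the projection onto the stated subspace, which proves (4.1).

For each $y\in O$, choose $a,b\in\Lambda$ such that $b^*a$ is the contraction $\sum_i\psi_i\,p_{\operatorname{supp}y_i}$. By (3.1),
$$a=b\psi_i\text{ on }\operatorname{supp}y_i,\qquad\text{and hence}\qquad ay_i=b\psi_iy_i.\tag{4.2}$$

Let $z=[f;x]$ and $y=\Phi(z)$. Then $\operatorname{supp}y_i=f_i(\operatorname{supp}x_i)$, so $y\in O$. With the chosen $a,b$ for $y$ we have
$$az=af\psi^{-1}\,\sigma(x),\qquad b\,\sigma(y)=b\psi\bigl(\textstyle\bigoplus f_i\bigr)\psi^{-1}\,\sigma(x).$$
For $w\in\operatorname{supp}x_i$, the two isometries acting on $\sigma(x)$ send $\psi_iw$ to $af_iw$ and to $b\psi_if_iw$. These vectors agree by (4.2). Now (4.1) gives $az=b\,\sigma(y)$. By Lemma 3.1, $z$ is determined by $y$. So $\Phi$ is injective.

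Conversely, the equations $ay_i=b\psi_iy_i$ imply $a(\operatorname{supp}y_i)\subset b\psi_i\mathbb H$, and hence $y\in O$. Thus $O$ is the projection of a closed subset of $\Lambda^2\times\prod X_i$, and is closed.

Finally, for $y\in O$ the point $ay=\Phi(b\,\sigma(y))$ lies in the image. The image is $\mathcal L$-invariant, so $y$ lies in its closure by Lemma 3.1. ∎

In particular, $\lambda\colon X^\mu\to X$ is injective. Call a subset of $X$ *uniformly mild* if $c_N\to\infty$ uniformly on it.

**Proposition 4.2.** *A map $\gamma\colon C\to X$ from a compact space lifts continuously to $X^\mu$ if and only if $\gamma(C)$ is uniformly mild.*

*Proof.* Suppose $\gamma(C)$ is uniformly mild. Choose $0=m_0<m_1<\cdots$ with $c_{m_j}>m_{j-1}$ on $\gamma(C)$. For $x\in\gamma(C)$ there are then unit vectors $b_j\in\mathbb R^{m_j}$ orthogonal to both $\mathbb R^{m_{j-1}}$ and $\operatorname{supp}x$.

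Each vector of $U$ is orthogonal to almost all $b_j$. So there is an orthogonal decomposition
$$U=A\oplus\operatorname{span}(b_1,b_2,\dots),\qquad\operatorname{supp}x\subset\overline A.\tag{4.3}$$
Define $f\in\mathcal L(2)$ by $f_1|_A=\mathrm{id}$, $f_1b_j=b_{2j}$ and $f_2e_j=b_{2j-1}$. Then $f_1x=x$. Moreover $f$ lies in the compact set
$$\Lambda'=\{f\in\mathcal L(2):f_1e_j,\,f_2e_j\in\mathbb R^{m_{2j}}\text{ for all }j\},$$
which does not depend on $x$.

The compact space $C'=\{(f,c)\in\Lambda'\times C:f_1\gamma(c)=\gamma(c)\}$ therefore surjects onto $C$, and this projection is a quotient map. Since $\lambda$ is injective, the continuous map $(f,c)\mapsto[f;\gamma(c),*]$ descends to $C$. This is the required lift.

For the converse, let $q\colon\mathcal L(2)\times X\to X^\mu$ be the quotient map, and let $\Gamma\subset\mathcal L(2)$ be compact. Then $\lambda q(\Gamma\times X)$ is uniformly mild. Indeed, for each $n$ there is an $N$ with $f_2\mathbb R^n\subset\mathbb R^N$ for all $f\in\Gamma$, and $f_2\mathbb R^n$ is orthogonal to $\operatorname{supp}(f_1x)$.

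Suppose that $C\subset X^\mu$ is compact but $\lambda(C)$ is not uniformly mild. Since $c_N$ is nondecreasing in $N$, there are $n$ and points $z_N\in C$ with $c_N(\lambda z_N)<n$ for all $N$. Each set $q(\Gamma\times X)$ contains $z_N$ for only finitely many $N$. Hence $Z=\{z_N:N\ge1\}$ is infinite. Moreover, the preimage under $q$ of any subset of $Z$ meets every compact set in a closed set. So every subset of $Z$ is closed in $X^\mu$, contradicting the compactness of $C$. ∎

Since $X$ is compactly generated, this proves the criterion in Theorem A(2).

**Example 4.3.** Let $X\subset\mathcal L$ be the subspace of those $f$ for which $U\cap(fU)^\perp$ is infinite-dimensional. It is an $\mathcal L$-space on which $c_N\to\infty$ pointwise. Define $f,f_n\in X$ by $fe_i=e_{2i}$ and
$$f_ne_i=\begin{cases}e_{2(i-n)-1}&\text{if }n<i\le2n,\\ e_{2i}&\text{otherwise.}\end{cases}$$
Then $f_n\to f$, but $c_{2n}(f_n)=0$. So $X$ is not a ∗-module. Yet $X^\mu\to X$ is a bijection. Thus no condition on the underlying $\mathcal L$-set can characterize ∗-modules.

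**End of the proof of Theorem A.** Let $x$ be separated by $U=\bigoplus A_i\oplus C$. Split $C$ into orthogonal infinite-dimensional subspaces $C_1,\dots,C_n$. Choose $f_i\colon U\to A_i\oplus C_i$ extending the identity of $A_i$. Then $x=\Phi[f;x]$.

Conversely, let the $X_i$ be ∗-modules and let $x\in\prod X_i$. Each $x_i$ admits a decomposition (4.3), so $\Phi\sigma(x)=(\psi_ix_i)_i$ is separated. Every element of the box product is a translate of some $\sigma(x)$. ∎

## 5. Evaluating ∗-modules on inner product spaces

For an inner product space $W$ and an $\mathcal L$-space $X$, put
$$P(W)=\mathbf L(W,U)^\mu,\qquad X[W]=\operatorname{map}^{\mathcal L}(P(W),X).$$
An embedding $g\colon W\to W'$ acts by $(g_*h)(g')=h(g'g)$. By (F1), $X^\mu[W]=X[W]$.

As a set, $P(W)$ consists of the embeddings whose image has infinite-dimensional orthogonal complement in $U$. If $W$ is finite-dimensional, then $c_N\ge N-\dim W$ on $\mathbf L(W,U)$, so $P(W)=\mathbf L(W,U)$.

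Call $\theta\colon W\to U$ *standard* if it extends to an isometric isomorphism $W\oplus U\cong U$.

**Lemma 5.1.** *Let $\theta\colon W\to U$ be standard.*

1. *The map $\mathcal L\to P(W)$, $f\mapsto f\theta$, is a quotient map.*
2. *Evaluation at $\theta$ is a homeomorphism from $X[W]$ onto the closed subspace $\{x\in X:\operatorname{supp}x\subset\overline{\theta W}\}$.*
3. *The maps $\alpha\colon P(V)\boxtimes P(W)\to P(V\oplus W)$, $[f;g,h]\mapsto(f_1g,f_2h)$, make $P$ a contravariant strong symmetric monoidal functor.*

*Proof.* (1) The map is continuous because $\theta\in P(W)$. It is isomorphic to the restriction map $r\colon\mathbf L(W\oplus U,U)\to P(W)$. The quotient map $\mathcal L(2)\times\mathbf L(W,U)\to P(W)$ factors through $r$ by $(f,g)\mapsto(f_1g,f_2)$. So $r$ is a quotient map.

(2) The map in (1) identifies two isometries exactly when they agree on $\theta W$. Apply $\operatorname{map}^{\mathcal L}(-,X)$.

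(3) The formula defines a continuous map from a ∗-module to $\mathbf L(V\oplus W,U)$, and hence to $P(V\oplus W)$. It is injective by Proposition 4.1. If $\theta_V$ and $\theta_W$ are standard, so is $\alpha[\psi;\theta_V,\theta_W]$. The corresponding quotient map from (1) factors through $\alpha$. So $\alpha$ is an injective quotient map, that is, a homeomorphism.

Finally $P(0)=*$. The coherence diagrams commute because an embedding of a direct sum is determined by its restrictions to the summands. ∎

Let $\mathsf{Spc}$ be the category of orthogonal spaces, that is, continuous functors from finite-dimensional inner product spaces to spaces. Let $\mathsf{Spc}_\infty$ be the category of continuous functors on all our inner product spaces. Both carry the Day convolution $\boxtimes$ for $\oplus$. Restriction $F\mapsto F|$ is a monoidal functor $\mathsf{Spc}_\infty\to\mathsf{Spc}$.

The functor
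$$\Psi\colon\mathsf{Spc}_\infty\to\mathsf{Mod},\qquad\Psi F=F(U)^\mu,$$
preserves colimits and products with spaces. Hence $\Psi F\cong\int^WP(W)\times F(W)$. It is therefore left adjoint to $X\mapsto X[-]$. By Lemma 5.1(3) and the universal property of Day convolution [IK], it is strong symmetric monoidal. So $X\mapsto X[-]$, the unit and the counit are all monoidal.

The same reasoning on finite-dimensional spaces gives an adjunction
$$(-)(\mathbb R^\infty)\colon\mathsf{Spc}\rightleftarrows\mathsf{Mod}\ :\ (X\mapsto X[-]|)\tag{5.1}$$
with strong symmetric monoidal left adjoint. Here we use $\int^V\mathbf L(V,U)\times Y(V)=\operatorname{colim}_nY(\mathbb R^n)$.

Let $\kappa\colon X\to X[U]$ be given by $\kappa(x)(g)=gx$. Put
$$TW=\bigoplus_{n\ge1}W^{\otimes n}.$$
This is a continuous functor, and $T0=0$. The inclusions $TV\oplus TW\subset T(V\oplus W)$ make $F\mapsto F\circ T$ a monoidal endofunctor of $\mathsf{Spc}_\infty$. The inclusions $W\subset TW$ give a monoidal transformation $F\to F\circ T$.

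**Lemma 5.2.** *Let $X$ be a ∗-module.*

1. *The counit $e\colon\Psi(X[-])\to X$ is an isomorphism.*
2. *For $F=X[T-]$, the unit $F\to(\Psi F)[-]$ is an isomorphism.*

*Proof.* (1) Elements of $X[U]^\mu$ have the form $g_*h$, with $g\in P(U)$ and $h\in X[U]$. The counit is $e(g_*h)=h(g)$. Then $\kappa e(g_*h)$ sends $g'$ to $g'h(g)=h(g'g)$, so it equals $g_*h$. Also $e\kappa(gx)=e(g_*\kappa x)=gx$. Thus $e$ is inverse to $\kappa^\mu\colon X=X^\mu\to X[U]^\mu$.

(2) Regard $W$ as a subspace of $U$ by a standard embedding. By Lemma 5.1(2), we must show that $X[TW]\to X[TU]$ is a homeomorphism onto the set of points of the $\mathcal L$-space $X[TU]$ that are supported on $\overline W$. It clearly lands in that set.

Choose a standard $\tau\colon TU\to U$. Since $TW$ is an orthogonal summand of $TU$, the restriction $\tau|_{TW}$ is standard too. By Lemma 5.1(2), our map is an embedding with image
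$$\{h:\operatorname{supp}h(\tau)\subset\overline{\tau TW}\}.$$

Let $h\in X[TU]$ be supported on $\overline W$. Choose $f,g\in\mathcal L$ with $f^*g=p_{\overline W}$. Then $h(\tau\circ Tf)=h(\tau\circ Tg)$. Write $U=\tau TU\oplus C$, and choose isometric embeddings $\iota_1,\iota_2\colon C\to C$ with orthogonal images. The isometries
$$\tilde f=\tau(Tf)\tau^{-1}\oplus\iota_1,\qquad\tilde g=\tau(Tg)\tau^{-1}\oplus\iota_2$$
satisfy $\tilde fh(\tau)=\tilde gh(\tau)$. Since $(Tf)^*Tg=\bigoplus_np_{\overline W}^{\otimes n}$, the operator $\tilde f^*\tilde g$ is the projection onto $\overline{\tau TW}$. By Lemma 3.3(3), $h(\tau)$ is supported on this subspace. ∎

## 6. Comparison of the homotopy theories

Throughout this section, $\varphi\colon K\to G$ is a continuous homomorphism from a universal subgroup.

**Lemma 6.1.**

1. *If $W$ is a nonzero faithful $K$-representation, then $TW$ is a complete $K$-universe.*
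2. *Let $F$ be a $G$-object of $\mathsf{Spc}_\infty$. Every $K$-embedding $W\to W'$ of complete universes induces a homotopy equivalence $F(W)^\varphi\to F(W')^\varphi$.*

*Proof.* (1) The representation $W$ is a union of finite-dimensional subrepresentations. By the descending chain condition for closed subgroups, one of these, say $V$, is nonzero and faithful. Every irreducible representation occurs in a tensor power of $V$ [BtD, III.4.4]. It occurs in infinitely many powers, because $V^{\otimes2}$ contains a trivial line.

(2) Choose a $K$-embedding in the other direction and apply (F2) to both composites. ∎

**Lemma 6.2.** *For $(\mathcal L\times G)$-spaces $X$ and $Y$, the maps $\Phi\colon X\boxtimes Y\to X\times Y$, $\lambda\colon X^\mu\to X$ and $\kappa\colon X\to X[U]$ are $(K\times G)$-homotopy equivalences.*

For $G=1$ this is [S2, Theorem 1.21] and its consequence in [Bö, §3].

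*Proof.* Choose a $K$-equivariant $u=(u_1,u_2)\in\mathcal L(2)$. By (F2), the action of $u_i$ on any $(\mathcal L\times G)$-space is $(K\times G)$-homotopic to the identity.

Put $s(x,y)=[u;x,y]$. Then $\Phi s=u_1\times u_2$. The formula
$$[f_1,f_2;x,y]\mapsto[u_1f_1,(\cos\beta\,u_2+\sin\beta\,u_1)f_2;x,y],\qquad0\le\beta\le\pi/2,$$
is an equivariant homotopy from $s\Phi$ to the action of $u_1$. This handles $\Phi$, and $\lambda$ is a special case.

Evaluation at $u_1$ is a $(K\times G)$-map $X[U]\to X$. Both of its composites with $\kappa$ are the action of $u_1$. ∎

### A bar construction

For an orthogonal space $Y$ and any inner product space $W$, let $BY(W)$ be the realization of the following simplicial space. A $k$-simplex is a flag $W_0\subset\dots\subset W_k$ of finite-dimensional subspaces of $W$, together with a point of $Y(W_0)$. The space of $k$-simplices is topologized as
$$\coprod_{m_0,\dots,m_k\ge0}\mathbf L(\mathbb R^{m_0}\oplus\dots\oplus\mathbb R^{m_k},W)\times_{O(m_0)\times\dots\times O(m_k)}Y(\mathbb R^{m_0}).$$
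Faces delete a subspace, with $d_0$ pushing the point forward. Degeneracies repeat a subspace.

Termwise direct sum of flags, with the flag $(0)$ as unit, makes $B\colon\mathsf{Spc}\to\mathsf{Spc}_\infty$ a monoidal functor. Pushing points forward to $W$ gives monoidal transformations
$$\varepsilon\colon(BY)|\to Y,\qquad\varepsilon\colon B(F|)\to F.$$

For finite-dimensional $V$, appending $V$ to a flag is an extra degeneracy. Hence $\varepsilon\colon BY(V)\to Y(V)$ is an $(O(V)\times G)$-homotopy equivalence for every orthogonal $G$-space $Y$.

Let $(W_n)$ be an exhaustion of a $K$-representation $W$ by finite-dimensional subrepresentations. The displayed formula and (F3) show that $BY(W)$ is the colimit of the $BY(W_n)$ along closed embeddings. We obtain natural weak equivalences
$$\operatorname{tel}_nY(W_n)^\varphi\xleftarrow{\ \simeq\ }\operatorname{tel}_nBY(W_n)^\varphi\xrightarrow{\ \simeq\ }BY(W)^\varphi.\tag{6.1}$$
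If $W\subset W'$ are complete universes with exhaustions $W_n\subset W_n'$, then (6.1) and Lemma 6.1(2) give
$$\operatorname{tel}_nY(W_n)^\varphi\xrightarrow{\ \simeq\ }\operatorname{tel}_nY(W'_n)^\varphi.\tag{6.2}$$

### Static replacements

For an orthogonal space we also write $Y[V]=Y(V)$. A *level* is a pair $(\varphi,W)$, where $\varphi\colon K\to G$ lies in $\mathcal F$ and $W$ is a nonzero faithful $K$-representation. For $\mathsf{Spc}$ we require $W$ to be finite-dimensional. For $\mathsf{Mod}$ we do not.

*Level equivalences* and *level fibrations* are the maps sent to weak equivalences, respectively Serre fibrations, by all the functors $X\mapsto X[W]^\varphi$. An object is *static* if $X[W]^\varphi\to X[W']^\varphi$ is a weak equivalence for every $K$-embedding between levels.

**Proposition 6.3.** *Each of $\mathsf{Mod}$ and $\mathsf{Spc}$ has a monoidal endofunctor $Q$ and a monoidal transformation $\eta\colon\mathrm{id}\to Q$ such that the following hold for $G$-objects.*

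* **(Q1)** *$QX$ is static, and $\eta_X$ is an $\mathcal F$-equivalence.*
* **(Q2)** *Level equivalences are $\mathcal F$-equivalences. The converse holds for maps between static objects.*
* **(Q3)** *$\mathcal F$-equivalences are stable under pullback along level fibrations.*

*Proof for $\mathsf{Mod}$.* By Lemma 6.2, $\mathcal F$-equivalences are detected by the functors $X\mapsto X[U]^\varphi$. These are level functors and preserve pullbacks. Every level embeds in $U$. This gives (Q2) and (Q3).

Put $QX=\Psi(X[T-])$, and let $\eta$ be the composite $X\cong\Psi(X[-])\to QX$. By Lemma 5.2 and the triangle identity, $\eta[W]$ is naturally isomorphic to
$$X[W]\to X[TW].\tag{6.3}$$
Now (Q1) follows from Lemma 6.1.

*Proof for $\mathsf{Spc}$.* Choose an exhaustion $(V_n)$ of $U$ by nonzero faithful $K$-representations. Every level over $\varphi$ embeds in some $V_n$, which gives (Q2). Property (Q3) holds because sequential homotopy colimits commute with homotopy pullbacks.

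Write $\mathrm{sh}^VY=Y(V\oplus-)$ and put
$$QY(V)=B(\mathrm{sh}^VY)(TV).$$
The monoidal structure comes from those of $B$ and $T$ and from the shuffle maps $\mathrm{sh}^VY\boxtimes\mathrm{sh}^{V'}Y'\to\mathrm{sh}^{V\oplus V'}(Y\boxtimes Y')$. There are monoidal transformations
$$Y\xrightarrow{\ \eta\ }QY\xleftarrow{\ \rho\ }(BY\circ T)|.$$
Here $\eta$ uses the flag $(0)$, and $\rho$ is induced by $Y\to\mathrm{sh}^VY$. If $V$ is a $K$-representation, then $\mathrm{sh}^VY$ is an orthogonal $(K\times G)$-space. We apply the preceding results to it with the homomorphism $(\mathrm{id},\varphi)\colon K\to K\times G$.

At a level $(\varphi,V)$, (6.1) identifies $\rho$ with $\operatorname{tel}Y(W_n)^\varphi\to\operatorname{tel}Y(V\oplus W_n)^\varphi$, where $(W_n)$ exhausts $TV$. By (6.2), $\rho$ is a level equivalence. Its source is static by Lemma 6.1, so $QY$ is static.

Now let $(W_n)$ exhaust $TU$. Consider the commutative squares
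$$\begin{array}{ccc}Y(V_n)^\varphi&\xrightarrow{\ \eta\ }&B(\mathrm{sh}^{V_n}Y)(TV_n)^\varphi\\ \downarrow&&\downarrow\\ B(\mathrm{sh}^{V_n}Y)(W_n)^\varphi&\longrightarrow&B(\mathrm{sh}^{V_n}Y)(TU)^\varphi\end{array}$$
and pass to telescopes over $n$.

* The right map is a weak equivalence by Lemma 6.1.
* The bottom map is a weak equivalence by (6.1) and the cofinality of the diagonal in $\mathbb N^2$.
* The left map, followed by the equivalence $\varepsilon$, is $\operatorname{tel}Y(V_n)^\varphi\to\operatorname{tel}Y(V_n\oplus W_n)^\varphi$. This is a weak equivalence by (6.2).

Hence $\eta$ is an $\mathcal F$-equivalence. ∎

Define monoidal functors $E\colon\mathsf{Spc}\to\mathsf{Mod}$ and $R\colon\mathsf{Mod}\to\mathsf{Spc}$ by
$$EY=\Psi BY,\qquad RX=X[T-]|.$$

**Theorem 6.4.** *The functors $E$ and $R$ preserve $\mathcal F$-equivalences. Both composites are connected to the identity by zigzags of monoidal natural $\mathcal F$-equivalences. Hence they induce inverse equivalences between the localizations of the two categories of $\mathcal O$-algebras.*

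*Proof.* By Lemma 6.2 and (6.1), $E$ preserves and reflects $\mathcal F$-equivalences. The first zigzag is
$$ERX=\Psi B(X[T-]|)\xrightarrow{\ \Psi\varepsilon\ }\Psi(X[T-])=QX\xleftarrow{\ \eta\ }X.$$
With $(V_n)$ as above, all the maps
$$B(RX)(V_n)^\varphi\to X[TV_n]^\varphi\to X[TU]^\varphi$$
are weak equivalences. By (6.1), so is $B(RX)(U)^\varphi\to X[TU]^\varphi$. By Lemma 6.2, $\Psi\varepsilon$ is an $\mathcal F$-equivalence. It follows that $ER$, and hence $R$, preserves $\mathcal F$-equivalences.

The second zigzag is
$$Y\xrightarrow{\ \eta\ }QY\xleftarrow{\ \rho\ }(BY\circ T)|\longrightarrow(\Psi BY)[T-]|=REY.$$
The first two maps were treated above. The last comes from the unit $F\to(\Psi F)[-]$ for $F=BY$. At $U$, this unit is $\kappa\colon F(U)\to F(U)[U]$. By Lemma 6.2, it is therefore an equivalence on $\varphi$-fixed points at every complete $K$-universe. This applies to $TV$ for every level $(\varphi,V)$, so the last map is a level equivalence. ∎

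## 7. Model structures

Let $\mathcal A$ be the category of $\mathcal O$-algebras in the $G$-objects of either $\mathsf{Mod}$ or $\mathsf{Spc}$. The level functor $X\mapsto X[W]^\varphi$ is represented on $G$-objects by
$$A_{\varphi,W}=P(W)\times_\varphi G,\qquad\text{respectively}\qquad A_{\varphi,W}=\mathbf L(W,-)\times_\varphi G.$$
Here $\times_\varphi$ denotes the quotient by the diagonal right $K$-action. Let $i_n\colon\partial D^n\to D^n$ be the inclusion.

**Lemma 7.1.** *The level equivalences and level fibrations form a cofibrantly generated model structure on $\mathcal A$, with generating cofibrations $\mathbb F(A_{\varphi,W}\times i_n)$. Its cofibrations are h-cofibrations of underlying objects.*

*Proof.* We check the two hypotheses of the transfer criterion [Hi, 11.3.1]. The generating acyclic cofibrations are defined in the same way from $D^n\times0\to D^n\times[0,1]$. They are relative cell complexes.

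*Smallness.* By (F4), attaching a cell is a sequential composite of cobase changes of maps $Z\times_{\Sigma_m}i_n^{\square m}$, where $Z=\mathcal O_X(m)\boxtimes A_{\varphi,W}^{\boxtimes m}$. The map $i_n^{\square m}$ is the boundary inclusion of $(D^n)^m$, which is a $\Sigma_m$-equivariant h-cofibration. So relative cell complexes and their retracts are underlying h-cofibrations, and hence closed embeddings.

By (F3), a map from a compact space to $(\operatorname{colim}X_\alpha)[W]^\varphi$ factors through some $X_\alpha[W]^\varphi$ whenever the colimit is a transfinite composite of closed embeddings. For $\mathsf{Mod}$ this uses Lemma 5.1(2) and the invariance of supports under injections.

*Acyclicity.* We use Quillen's path object argument. Every object is level fibrant. The cotensor $Y^{[0,1]}$ of an algebra is an algebra, since cotensoring is monoidal. Level functors preserve cotensors, so $Y^{[0,1]}\to Y\times Y$ is a level fibration.

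Let $j\colon X\to Y$ have the left lifting property against level fibrations. Lifting against $X\to*$ gives a retraction $r$ of $j$. Lifting against $Y^{[0,1]}\to Y\times Y$ gives a homotopy $jr\simeq\mathrm{id}$. Hence $j$ is a level equivalence. ∎

Call $p\colon X\to Y$ a *fibration* if it is a level fibration and the naturality square $\eta\colon p\to Qp$ is homotopy cartesian at every level. This condition depends only on the underlying map.

**Proposition 7.2.** *The cofibrations of Lemma 7.1, the $\mathcal F$-equivalences and these fibrations form a right proper model structure on $\mathcal A$. Its fibrant objects are the static algebras.*

*Proof.* We follow [BF]. By (Q1) and (Q2), $f$ is an $\mathcal F$-equivalence exactly when $Qf$ is a level equivalence. Likewise, $X$ is static exactly when $\eta_X$ is a level equivalence. Since the terminal object is static, this identifies the fibrant objects. It also shows that the acyclic fibrations are precisely the level acyclic fibrations.

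Two-out-of-three and closure under retracts are clear, and fibrations are closed under composition. One factorization axiom and one lifting axiom remain.

Given $f\colon X\to Y$, factor $Qf$ functorially as a level equivalence $QX\to Z_f$ followed by a level fibration $Z_f\to QY$. Put $N_f=Y\times_{QY}Z_f$. Then $f$ factors as
$$X\xrightarrow{\ a_f\ }N_f\xrightarrow{\ b_f\ }Y.$$
By (Q3), $N_f\to Z_f$ is an $\mathcal F$-equivalence. Hence so is $a_f$.

The defining pullback square $b_f\to(Z_f\to QY)$ is levelwise homotopy cartesian. Both maps of arrows
$$(Z_f\to QY)\longrightarrow Q(Z_f\to QY)\longleftarrow Qb_f$$
consist of level equivalences. By naturality of $\eta$, the square $b_f\to Qb_f$ is then levelwise homotopy cartesian, so $b_f$ is a fibration. Factoring $a_f$ as a cofibration followed by a level acyclic fibration gives the required factorization.

Now consider a lifting problem from an acyclic cofibration $i\colon A\to A'$ to a fibration $p\colon X\to Y$. The map $b_i$ is a level acyclic fibration, so it has a section under $A$. Composing with $N_i\to N_p$ gives a map $A'\to N_p$ under $A$ and over $Y$.

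Work in the level model category of algebras under $A$ and over $Y$. There $A'$ is cofibrant, and $a_p\colon X\to N_p$ is a weak equivalence between fibrant objects. So there is a map $A'\to X$ in that category. This is a lift.

Right properness follows from (Q3). ∎

**Proof of Theorem B.** Proposition 7.2 supplies both model structures.

*Cofibrant generation in (1).* By (6.3), a level fibration $X\to Y$ is a fibration exactly when the squares comparing $X[W]^\varphi\to Y[W]^\varphi$ with $X[TW]^\varphi\to Y[TW]^\varphi$ are homotopy cartesian. Let $k$ be the inclusion of $A_{\varphi,TW}$ into the mapping cylinder of $A_{\varphi,TW}\to A_{\varphi,W}$. As in [S1, Proposition 1.2.16], the condition is equivalent to the right lifting property against all $\mathbb F(k\square i_n)$. Add these maps to the generating level acyclic cofibrations. Their sources are finite colimits of objects that are small relative to the cofibrations.

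*Left properness.* By (F3) and the gluing lemma, $\mathcal F$-equivalences are preserved by gluing along h-cofibrations and by passage to transfinite composites of h-cofibrations. This settles the case of $G$-∗-modules.

Let $X\to X'$ be an $\mathcal F$-equivalence of commutative monoids. Attach a cell $\mathbb F(i)$ to $X$, and attach the induced cell to $X'$. The filtrations in (F4) attach the h-cofibrations $X\boxtimes(i^{\square m}/\Sigma_m)$ and $X'\boxtimes(i^{\square m}/\Sigma_m)$. By Lemma 6.2, $\boxtimes$ preserves all $\mathcal F$-equivalences. So we get an $\mathcal F$-equivalence on each filtration stage, and then on the colimits. Transfinite induction and passage to retracts give left properness.

*The Quillen equivalence.* The adjunction (5.1) lifts to $\mathcal O$-algebras. Its right adjoint preserves level fibrations, level equivalences and static objects. It therefore preserves acyclic fibrations and fibrations between fibrant objects. By [Hi, 8.5.4] it is right Quillen.

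For static $X$, the natural algebra map $X[-]|\to RX$ is a level equivalence. So the right derived functor is induced by $R$, and it is an equivalence by Theorem 6.4.

*The case $G=1$ with global equivalences.* The structure in (2) has the same weak equivalences and generating cofibrations as the positive global structures of [S1, Theorem 2.1.15] and [Ba]. So it coincides with them.

For $\mathsf{Mod}$, the constructions above work unchanged if only infinite-dimensional faithful representations are allowed as levels. The generating cofibrations of ∗-modules are then $(\mathcal L/K)^\mu\times i_n$, with $K$ ranging over all compact Lie subgroups of $\mathcal L$. These are Böhme's generating cofibrations [Bö, §3], so we obtain a lift of his model structure. It has the same weak equivalences as (1), and its cofibrations are cofibrations in (1). Hence the identity is a Quillen equivalence. ∎

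**Proof of Corollary C.** Theorem 6.4 compares the first two categories.

Commutative monoids in ∗-modules are exactly the algebras over the linear isometries operad whose underlying $\mathcal L$-space is a ∗-module. Moreover, $(-)^\mu$ preserves algebras, and $\lambda$ is an algebra map ([BCS, §4], [Bö, §4]). By Lemma 6.2, the inclusion and $(-)^\mu$ induce inverse equivalences of localizations, for every $\mathcal F$.

For the last assertion, identify $G$ with a universal subgroup by $j\colon G\to\mathcal L$. Conjugation makes the linear isometries operad a genuine $G$-$E_\infty$-operad. Given an algebra on which $G$ acts by algebra maps, put $g*x=j(g)(gx)$. This makes it an algebra over the conjugation operad. The construction is an isomorphism of categories, with inverse given by $gx=j(g)^{-1}(g*x)$.

Closed subgroups of $j(G)$ are universal. Isomorphisms between universal subgroups are conjugations by invertible elements of $\mathcal L$ [S2, Proposition 1.5]. For injective $\varphi$, the space $X^\varphi$ is therefore naturally homeomorphic to the $\varphi(K)$-fixed points of the action $*$. Every closed subgroup of $G$ arises as some $\varphi(K)$. So the $\mathcal F$-equivalences correspond exactly to the genuine $G$-weak equivalences. ∎
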